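# A short proof of the Bshouty–Haddad-Zaknoon theorem on testing decision trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bshouty and Haddad-Zaknoon showed that $\mathrm{poly}(s/\varepsilon)$ queries and $n\cdot\mathrm{poly}(s/\varepsilon)$ time suffice to distinguish decision trees of size $s$ from functions that are $\varepsilon$-far from all decision trees of size $(s/\varepsilon)^{O(\log(s/\varepsilon))}$. We give a short, self-contained proof based on a single potential function. It uses no learning theorem and no junta tester, and it improves the size bound to $s^{O(\log(s/\varepsilon))}$.

## 1. Introduction

The *size* of a decision tree is its number of leaves. We assume that no variable is repeated on a path. A Boolean function *has size at most $s$* if such a tree with at most $s$ leaves computes it. Substituting constants or literals for variables preserves this property.

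Random points are uniform and independent unless stated otherwise. A function $f$ is *$\varepsilon$-far* from $T$ if $\Pr_x[f(x)\ne T(x)]\ge\varepsilon$. Throughout, $s\ge2$ and $L=\log_2 s$.

**Theorem.** *Let $0<\varepsilon<1$ and $d=\lceil 10L\ln(800s/\varepsilon)\rceil$. There is a randomized algorithm that, given $s$, $\varepsilon$ and query access to any $f:\{0,1\}^n\to\{0,1\}$, makes $\mathrm{poly}(s/\varepsilon)$ queries, runs in time $n\cdot\mathrm{poly}(s/\varepsilon)$, and*

1. *accepts with probability at least $4/5$ if $f$ has size at most $s$;*
2. *rejects with probability at least $4/5$ if $f$ is $\varepsilon$-far from every decision tree of depth at most $d$.*

*In particular, item 2 applies whenever $f$ is $\varepsilon$-far from every decision tree of size at most $2^d=s^{O(\log(s/\varepsilon))}$.*

A majority vote over $O(\log(1/\delta))$ runs reduces the error probability to $\delta$.

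### Previous results

The main theorem of Bshouty and Haddad-Zaknoon [BHZ] is this statement with size bound $(s/\varepsilon)^{O(\log(s/\varepsilon))}$. To my knowledge, theirs is the best previous bound for polynomial-time testers, and no other proof of it has appeared.

Their proof shifts the input at random and splits the resulting $\mathbb F_2$-polynomial into three ranges of degrees. It learns two of the ranges with the algorithm of Bshouty and Mansour [BM], and it controls the cancellations among the ranges along a random walk. A reduction of Bshouty [B] then makes the query complexity independent of $n$. Bshouty and Haddad [BH] have recently simplified reductions of this kind.

Other known results do not give that theorem:

- The earlier tester of Blanc, Lange and Tan [BLT2] is tolerant and makes only $\mathrm{poly}(\log s,1/\varepsilon)\log n$ queries, but its size bound is $s^{O(\log^2 s/\varepsilon^3)}$.
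- Repeatedly querying the most influential variable gives the size bound $s^{O(\log(s/\varepsilon)\log(1/\varepsilon))}$ [BLT1]; see also [SGBH]. For $\varepsilon=1/s$, this is $2^{O(\log^3 s)}$ rather than $2^{O(\log^2 s)}$.
- The proper learner of [BLQT] takes superpolynomial time.

### What is new

We replace the bookkeeping of monomials by one number $\Phi$, a weighted sum of influences of all orders. For a function of size at most $s$, we prove three facts:

- $\Phi\le s$ (Lemma 1).
- Querying the best variable removes at least a $1/(9L)$ fraction of $\Phi$ in expectation (Lemma 2).
- A nearly best variable can be found by sampling (Lemma 3).

The error therefore falls below $\varepsilon$ after $O(L\log(s/\varepsilon))$ steps. A four-query test (Lemma 5) replaces the reduction of [B]. The only outside facts used are Hoeffding's inequality, Parseval's identity, and the bound $\log_2 s$ on the entropy of a distribution on $s$ points.

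Several ideas are borrowed. The potential is a weighted, averaged form of the monomial count in [BHZ]. The greedy scheme follows [BLT1]. Lemma 2 applies the hybrid argument of O'Donnell, Saks, Schramm and Servedio [OSSS] to iterated derivatives. The search in Lemma 3 follows Awasthi, Feldman and Kanade [AFK]. Random partitions and influences of sets come from Fischer et al. [FKRSS], and blocks are collapsed to single variables as in [B].

## 2. The potential

Let $g:\{0,1\}^m\to\{0,1\}$. In Sections 2–4, sums over $S$ range over the **nonempty** subsets of $[m]$. Write $1_U$ for the indicator vector of $U$, and define
$$\partial_S g(x)=\bigoplus_{U\subseteq S} g(x\oplus 1_U),\qquad p(S)=\Pr_x[\partial_S g(x)=1],\qquad w(S)=16^{-|S|}p(S).$$
Thus $\partial_S g(x)$ is the parity of $g$ over the subcube through $x$ with free coordinates $S$. It does not depend on the coordinates of $x$ in $S$. Put
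$$\Phi(g)=\sum_S w(S),\qquad \Phi_i(g)=\sum_{S\ni i}w(S).$$

Three properties hold for every $g$.

**(P1)** *If $i\notin S$, then $w(S\cup\{i\})\le w(S)$.*

Indeed, $\partial_{S\cup\{i\}}g(x)=\partial_S g(x)\oplus\partial_S g(x\oplus1_{\{i\}})$, so $p(S\cup\{i\})\le2p(S)$.

**(P2)** *For a random bit $b$, we have $\mathbb E_b\,\Phi(g|_{i\gets b})=\Phi(g)-\Phi_i(g)$.*

Here $g|_{i\gets b}$ is $g$ with its $i$th variable fixed to $b$, still regarded as a function on $\{0,1\}^m$. The restriction makes $p(S)$ zero if $i\in S$, and preserves it on average otherwise.

**(P3)** $\Pr_{x,y}[g(x)\ne g(y)]\le8\Phi(g)$.

To see this, change $x$ into $y$ one coordinate at a time. Step $i$ changes the value of $g$ with probability $p(\{i\})/2=8w(\{i\})$.

For the next two lemmas, suppose that $g$ has size at most $s$, and fix a tree witnessing this. For a node $v$, let $V_v$ be the set of variables queried strictly above $v$.

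**Lemma 1.** *We have $\sum_S\sqrt{w(S)}\le s$. In particular, $\Phi(g)\le s$.*

*Proof.* The function $g$ is the XOR of the indicators of its 1-leaves. Applying $\partial_S$ to the indicator of a leaf $\ell$ gives zero unless $S\subseteq V_\ell$. If $S\subseteq V_\ell$, it gives the indicator that $x$ agrees with the path to $\ell$ on $V_\ell\setminus S$. Hence
$$p(S)\le\sum_{\ell:\,S\subseteq V_\ell}2^{-|V_\ell\setminus S|}.$$
Since the square root is subadditive,
$$\sum_S\sqrt{w(S)}\le\sum_\ell\sum_{S\subseteq V_\ell}4^{-|S|}\,2^{-|V_\ell\setminus S|/2}\le\sum_\ell\Big(\frac14+\frac1{\sqrt2}\Big)^{|V_\ell|}\le s.$$
The second claim follows because $w(S)\le1$. ∎

**Lemma 2.** *We have $\max_i\Phi_i(g)\ge\Phi(g)/(9L)$.*

*Proof.* Let $\ell$ be the leaf reached by a random $x$, and let $\delta_i=\Pr[i\in V_\ell]$. Then $\sum_i\delta_i=\mathbb E|V_\ell|$ is the entropy of $\ell$, so it is at most $L$.

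Let $y$ be a second random point. For a node $v$, let $z_v$ agree with $y$ on $V_v$ and with $x$ elsewhere. Whether $x$ reaches $v$ depends only on the coordinates of $x$ in $V_v$, which $z_v$ does not use. So, *conditioned on $x$ reaching $v$, the point $z_v$ is uniform*. If $v$ queries variable $i$, then moving to a child of $v$ replaces the $i$th coordinate of $z_v$ by the fresh bit $y_i$.

Fix $S\ne\emptyset$ and write $h=\partial_S g$. The point $z_\ell$ is uniform and independent of $\ell$, so the event $h(z_\ell)=1$ has probability $p(S)$. Split this event into two parts.

- *$V_\ell$ meets $S$.* By independence, this part has probability at most $\sum_{i\in S}\delta_i\,p(S)$.
- *$V_\ell$ misses $S$.* Then $g$ is constant on the subcube through $x$ with free coordinates $S$, so $h(z_{\rm root})=h(x)=0$. Hence $h(z_v)$ changes at some step of the path to $\ell$, and that step queries a variable outside $S$. Conditioned only on $x$ reaching a given node that queries $i\notin S$, a change occurs there with probability $p(S\cup\{i\})/2$. By a union bound over nodes, this part has probability at most $\frac12\sum_{i\notin S}\delta_i\,p(S\cup\{i\})$.

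Adding the two bounds and multiplying by $16^{-|S|}$ gives
$$w(S)\le\sum_{i\in S}\delta_i\,w(S)+8\sum_{i\notin S}\delta_i\,w(S\cup\{i\}).$$
Summing over $S$ yields $\Phi(g)\le9\sum_i\delta_i\Phi_i(g)\le9L\max_i\Phi_i(g)$. ∎

## 3. Finding a good variable

**Lemma 3.** *Let $0<\eta<1$. There is an algorithm that, given query access to any $g:\{0,1\}^m\to\{0,1\}$, outputs an index $i\in[m]$ in time $\mathrm{poly}(m,s,1/\eta)$. If $g$ has size at most $s$, then with probability at least $9/10$,*
$$\Phi_i(g)\ge\max_j\Phi_j(g)-2\eta.$$

*Proof.* Let $\tau=\eta^2/(3s^2)$ and $K=m(1+s/\tau)$. To *examine* a set $S$, average $16^{-|S|}\partial_S g$ over $\lceil\tau^{-2}\ln(20K)\rceil$ fresh random points, and *keep* $S$ if the average is at least $2\tau$.

Examine all singletons. For each kept set $S$, examine all sets $S\cup\{j\}$ with $j>\max S$. Stop early if more than $s/\tau$ sets have been kept. Let $\tilde w(S)$ be the computed average if $S$ was kept, and $0$ otherwise. Output an $i$ that maximizes $\sum_{S\ni i}\tilde w(S)$.

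*Running time.* At most $K$ sets are examined. Every kept set satisfies $16^{-|S|}\ge2\tau$, so every examined set satisfies $2^{|S|}\le1/\tau$. Evaluating $\partial_S g$ at a point takes $2^{|S|}$ queries, so the time is polynomial for every $g$.

*Correctness.* By Hoeffding's inequality and a union bound, with probability at least $9/10$ every computed average is within $\tau$ of its mean $w(S)$. Assume this, and let $g$ have size at most $s$.

Every kept set has $w(S)\ge\tau$. Since $\Phi(g)\le s$, the search does not stop early. By (P1), every set with $w(S)\ge3\tau$ is then reached and kept. So every $S$, kept or not, satisfies
$$|\tilde w(S)-w(S)|\le\min\{w(S),3\tau\}\le\sqrt{3\tau\,w(S)}.$$
By Lemma 1, these errors sum to at most $s\sqrt{3\tau}=\eta$. Thus every $\Phi_j(g)$ is estimated to within $\eta$. ∎

## 4. Predicting $g(u)$ from $d$ bits of $u$

Let $\gamma=\varepsilon/50$ and $\eta=\gamma/(320L)$, so that $d=\lceil10L\ln(16s/\gamma)\rceil$. The following procedure has query access to $g$ and takes an input $u\in\{0,1\}^m$.

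> **Predict$^g(u)$.**
>
> 1. Set $g_0=g$.
> 2. For $t=1,\dots,d$: run the algorithm of Lemma 3 on $g_{t-1}$ to get an index $i$, read $u_i$, and set $g_t=g_{t-1}|_{i\gets u_i}$.
> 3. Output $g_d(y)$ for a random $y$.

For every $g$, this takes time $\mathrm{poly}(m,s,1/\varepsilon)$ and **reads at most $d$ bits of $u$**.

**Lemma 4.** *If $g$ has size at most $s$ and $u$ is random, then $\Pr[\mathrm{Predict}^g(u)\ne g(u)]\le\gamma$.*

*Proof.* Every $g_t$ has size at most $s$. By Lemmas 2 and 3 and the nonnegativity of $\Phi_i$, the index chosen in round $t$ satisfies
$$\mathbb E\big[\Phi_i(g_{t-1})\mid g_{t-1}\big]\ge\frac9{10}\Big(\frac{\Phi(g_{t-1})}{9L}-2\eta\Big)\ge\frac{\Phi(g_{t-1})}{10L}-2\eta.$$

Given the execution so far, the unread bits of $u$ are uniform. By (P2), reading $u_i$ therefore lowers the potential by $\Phi_i(g_{t-1})$ in expectation. This also holds if $u_i$ was read before, since both quantities are then zero. Hence
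$$\mathbb E\,\Phi(g_t)\le\Big(1-\frac1{10L}\Big)\mathbb E\,\Phi(g_{t-1})+2\eta.$$
Since $\Phi(g_0)\le s$, iterating gives
$$\mathbb E\,\Phi(g_d)\le s\,e^{-d/(10L)}+20L\eta\le\gamma/8.$$

Finally, $g(u)=g_d(u)$, and $g_d$ depends only on unread coordinates. By (P3), $\Pr[g_d(y)\ne g_d(u)]\le8\,\mathbb E\,\Phi(g_d)\le\gamma$. ∎

Comparing $\mathrm{Predict}^f(u)$ with $f(u)$ at $\lceil4/\varepsilon\rceil$ random points already gives a tester with $\mathrm{poly}(n,s,1/\varepsilon)$ queries. It remains to remove the dependence on $n$.

## 5. The tester

To *probe* a set $A\subseteq[n]$, draw a random $x$ and obtain $x'$ by resampling its coordinates in $A$. The probe *fires* if $f(x)\ne f(x')$. Let $I(A)$ be the probability that it fires.

Write $\mu(S)=2\hat f(S)^2$, where $\hat f(S)=\mathbb E_x\big[f(x)(-1)^{\sum_{i\in S}x_i}\big]$. Parseval's identity gives
$$I(A)=\mathbb E\big[(f(x)-f(x'))^2\big]=\sum_{S:\,S\cap A\ne\emptyset}\mu(S).\tag{1}$$
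In particular, $I$ is monotone and subadditive.

A *split test* of a set $B$ assigns each element of $B$ to $B'$ or $B''$ by a fair coin, and then probes $B'$ and $B''$ independently. The test *fails* if both probes fire.

**Lemma 5.** *Let $B\ne\emptyset$ and $\beta=\min_{r\in B}I(B\setminus\{r\})$. A split test of $B$ fails with probability at least $\beta^2/4$.*

*Proof.* For each $S$ meeting $B$, choose $r_S\in S\cap B$. If $U$ meets $B\setminus\{r_S\}$, then with probability at least $1/4$ over the split, $S$ meets $B'$ and $U$ meets $B''$. Expanding both factors by (1), we find that the failure probability is
$$\mathbb E\big[I(B')I(B'')\big]\ge\frac14\sum_{S:\,S\cap B\ne\emptyset}\mu(S)\,I(B\setminus\{r_S\})\ge\frac14I(B)\,\beta\ge\frac{\beta^2}4.\qquad∎$$

> **Tester.**
>
> 1. Let $m=5s^2$. Choose a uniformly random map $\pi:[n]\to[m]$, and form the blocks $B_j=\pi^{-1}(j)$.
> 2. Run $\lceil32m^2/\varepsilon^2\rceil$ split tests on each block. Reject if any of them fails.
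> 3. Repeat $\lceil4/\varepsilon\rceil$ times: draw random $a\in\{0,1\}^n$ and $u\in\{0,1\}^m$, define $g_a:\{0,1\}^m\to\{0,1\}$ by
> $$g_a(v)=f\big(a_1\oplus v_{\pi(1)},\dots,a_n\oplus v_{\pi(n)}\big),$$
> and reject if $\mathrm{Predict}^{g_a}(u)\ne g_a(u)$.
> 4. Accept.

### Proof of the Theorem

**Complexity.** A query to $g_a$ costs one query to $f$ and $O(n)$ operations. Since $m=5s^2$, the tester makes $\mathrm{poly}(s/\varepsilon)$ queries and runs in time $n\cdot\mathrm{poly}(s/\varepsilon)$.

**Completeness.** Let $f$ have size at most $s$. Then it depends on fewer than $s$ variables. With probability at least $1-\binom s2/m\ge9/10$, no block contains two of them, and in that case no split test can fail.

Every $g_a$ has size at most $s$. By Lemma 4, Step 3 rejects with probability at most $\lceil4/\varepsilon\rceil\gamma\le1/10$. So the tester accepts with probability at least $4/5$.

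**Soundness.** Let $f$ be $\varepsilon$-far from every tree of depth at most $d$, and fix any $\pi$. In each nonempty block, choose $r_j\in B_j$ minimizing $I(B_j\setminus\{r_j\})$. Let $R$ be the set of these representatives.

If $I(B_j\setminus\{r_j\})>\varepsilon/(2m)$ for some $j$, then by Lemma 5, Step 2 rejects with probability at least $1-e^{-2}>4/5$.

Otherwise, subadditivity gives $I([n]\setminus R)\le\varepsilon/2$. We analyze one iteration of Step 3. Draw random $x,a\in\{0,1\}^n$ and set $u_j=x_{r_j}\oplus a_{r_j}$, taking $u_j$ to be a fresh random bit if $B_j$ is empty. The pair $(a,u)$ is uniform, as in the tester. We make two observations.

- We have $g_a(u)=f(x')$, where $x'_i=a_i\oplus u_{\pi(i)}$. The point $x'$ agrees with $x$ on $R$. Its other coordinates are jointly uniform and independent of $x$, because $u$ does not involve $a_i$ for $i\notin R$. Hence
$$\Pr[g_a(u)\ne f(x)]=I([n]\setminus R)\le\varepsilon/2.$$
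- Fix all randomness other than $x$. Each bit of $u$ is determined by at most one bit of $x$, so the map $x\mapsto\mathrm{Predict}^{g_a}(u)$ is computed by a decision tree of depth at most $d$. Averaging over the fixed randomness gives
$$\Pr[\mathrm{Predict}^{g_a}(u)\ne f(x)]\ge\varepsilon.$$

By the triangle inequality, each iteration rejects with probability at least $\varepsilon/2$. So Step 3 rejects with probability at least $1-e^{-2}>4/5$. ∎
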